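# Two-dimensional diffusion orthogonal polynomials for a weighted degree: an elementary proof of the classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orevkov classified the diffusion operators on plane domains which are diagonalized by orthogonal polynomials ordered by a weighted degree. We give a short proof of this classification, in which every computation can be done by hand. In the hardest case the boundary, lifted to the plane with coordinates $(x,dy/dx)$, turns out to be a cubic invariant under an affine vector field. This fact replaces the analysis of singular curves. We also show that one family of unbounded solutions has to be added to the list.

## 1. Introduction

The following problem was studied by Bakry, Orevkov and Zani [2] for the usual degree, and by Orevkov [4] for weighted degrees (see also [1], [6]). Let $\Omega\subset\mathbb R^2$ be a *natural domain*, that is, a connected open set equal to the interior of its closure. Let $\mu=\rho\,dx\,dy$ be a probability measure on $\Omega$ with continuous density, such that the polynomials form a dense subspace of $\mathcal L^2(\mu)$. Let
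$$
\mathbf L=a\,\partial_x^2+2b\,\partial_x\partial_y+c\,\partial_y^2+(\mathbf Lx)\,\partial_x+(\mathbf Ly)\,\partial_y
$$
have continuous coefficients, the cometric $g=\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$ being positive definite on $\Omega$. We write $g=(a,b,c)$.

Up to order and a common factor, any pair of positive weights is $(1,w)$ with $w\ge1$. Let $\mathcal P_w(n)$ be the span of the monomials $x^iy^j$ with $i+wj\le n$.

**Definition 1.1** (see [4]). The triple $(\Omega,\mathbf L,\mu)$ solves the *$(1,w)$-DOP problem* if each $\mathcal P_w(n)$, $n\in\mathbb R$, has an orthogonal basis of eigenvectors of $\mathbf L$. It solves the *$(1,w)$-SDOP problem* if, moreover, $\mathbf L$ is $\mu$-symmetric on $C_c^\infty(\mathbb R^2)$. In the latter case we call it a *$(1,w)$-solution*.

**Remark 1.2.** We call *classical* the Hermite, Laguerre and Jacobi triples $(J,A,r)$:
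$$
(\mathbb R,\,1,\,e^{-x^2/2}),\qquad(\mathbb R_+,\,x,\,x^{p-1}e^{-x}),\qquad\big((-1,1),\,1-x^2,\,(1+x)^{p-1}(1-x)^{q-1}\big),
$$
where $p,q>0$. Their orthogonal polynomials are complete in $\mathcal L^2(J,r\,dx)$, and they are eigenvectors of $f\mapsto(Arf')'/r$ with pairwise distinct eigenvalues [7]. The third central moment of $r$ is nonzero unless $r$ is even: it equals $2p$ in the Laguerre case, and it is a positive multiple of $q-p$ in the Jacobi case. A *product* is a solution with $\Omega=J_1\times J_2$, $\rho=r_1(x)r_2(y)$ and $g=(\alpha A_1(x),0,\beta A_2(y))$, where both triples are classical and $\alpha,\beta>0$.

The case $w=1$ is the subject of [2]. For $w>1$ the solutions are listed in [4, Theorems 6.1–6.4]. The proof in [4] first solves an algebraic problem over $\mathbb C$ by means of Newton polygons and valuations. For $w=2$ it embeds the boundary in a Hirzebruch surface and finds seven possible configurations of singularities. These are treated by projective duality, Plücker formulas and a Cremona transformation, and three one-parameter families are then excluded by computing minors of linear systems. The densities require another case analysis, which also uses the classification in [2].

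In this paper we prove these theorems (in §5) without any of those tools, and without using results of [2] or [4]. We do not need to solve the algebraic problem over $\mathbb C$. There are three main points.

- If $a$ does not depend on $y$, the flow of $a\partial_x+b\partial_y$ separates the variables, and the problem becomes one-dimensional (§3).
- If $a$ depends on $y$ and the boundary has maximal degree, the slope of the boundary obeys an affine system of differential equations. The two exceptional solutions come from the cubics $s^3=t^2$ and $s^2t=t^2$ (§4.2).
- One integration by parts (Lemma 4.1(b)) excludes most unbounded domains before any density is computed.

Two statements of [4] need a correction (we refer throughout to the arXiv version). The products on the square are omitted from its Theorem 6.2. More seriously, its Theorem 6.3 fails for the family (U3) below; see Remark 5.3.

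The facts in §2 are essentially those of [2, §2] and [4, §2], and we prove them for completeness. The division into cases by the $y$-degree of the boundary, the normal forms and their names come from [4]. The measures of §3 belong to a well-known type of twisted products, see [3], [8]. Relation (7) is suggested by Saito's criterion for free divisors [5]. Equation (8) is of the Clairaut–Chrystal type, and differentiating it is the classical way to solve it.

## 2. General facts about solutions

### 2.1. Notation and changes of variables

We have $2a=\mathbf L(x^2)-2x\mathbf Lx$, and similar formulas hold for $b$ and $c$. Hence $\mathbf L$ preserves all the spaces $\mathcal P_w(n)$ if and only if
$$
a\in\mathcal P_w(2),\quad b\in\mathcal P_w(1+w),\quad c\in\mathcal P_w(2w),\quad \mathbf Lx\in\mathcal P_w(1),\quad\mathbf Ly\in\mathcal P_w(w).\tag{1}
$$
So the DOP problem amounts to (1) together with the symmetry of $\mathbf L$ on polynomials. For bounded $\Omega$ it coincides with the SDOP problem, by polynomial approximation in $C^2$.

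From now on $w>1$. Then $\mathcal P_w(1)$ consists of the affine functions of $x$. We write $b=b_1y+b_0$ and $c=c_2y^2+c_1y+c_0$ with $b_i,c_i\in\mathbb R[x]$. By (1), $\deg b_1\le1$ and $c_2$ is constant.

If $a$ does not depend on $y$, then (1) holds for all larger $w$ as well, and we speak of a *$(1,\infty)$-solution*. Otherwise $w\le2$, and (1) holds for $w=2$. It is therefore enough to treat $w=\infty$ and $w=2$.

A *$(1,w)$-admissible* change of variables is a map $(x,y)\mapsto(\alpha x+\beta,\gamma y+h(x))$ with $\alpha\gamma\ne0$ and $h$ a polynomial of degree at most $w$. Such changes take solutions to solutions. We consider $g$ and $\rho$ up to positive constant factors.

Set
$$
\Delta=ac-b^2,\qquad X=a\partial_x+b\partial_y,\qquad Y=b\partial_x+c\partial_y .
$$
A nonzero polynomial $G$ is *invariant* if it divides $XG$ and $YG$. The quotients then lie in $\mathcal P_w(1)$ and $\mathcal P_w(w)$ respectively, and every factor of $G$ is invariant. For a squarefree $G$ with no nonconstant factor in $\mathbb R[x]$, invariance means that
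$$
b=a\,y',\qquad c=b\,y'\tag{2}
$$
along every local complex branch $y=y(x)$ of the curve $G=0$.

### 2.2. The boundary

**Proposition 2.1.** *Every $(1,w)$-solution has the following properties.*

(a) *If $f$ is a polynomial or belongs to $C_c^\infty(\mathbb R^2)$, then*
$$
\int(Xf+f\,\mathbf Lx)\,d\mu=\int(Yf+f\,\mathbf Ly)\,d\mu=0.\tag{3}
$$

(b) *$\Omega$ is a component of $\{\Delta\ne0\}$, the density $\rho$ is smooth and positive on $\Omega$, $\mathbf Lf=\rho^{-1}\operatorname{div}(\rho\,g\nabla f)$, and*
$$
X\log\rho\in\mathcal P_w(1),\qquad Y\log\rho\in\mathcal P_w(w).\tag{4}
$$

(c) *The local flows of $X$ and $Y$ preserve $\Omega$ and $\partial\Omega$.*

(d) *Let $\Gamma$ be the product of the distinct real irreducible factors $\Gamma_i$ of $\Delta$ which vanish at infinitely many points of $\partial\Omega$. Then $\Gamma$ is invariant, and $\Omega$ is a component of $\{\Gamma\ne0\}$.*

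*Proof.* (a) Let $f\in C_c^\infty(\mathbb R^2)$. Symmetry, applied with functions equal to $1$ or to $x$ near the support of $f$, gives $\int\mathbf L(xf)\,d\mu=0$ and $\int x\mathbf Lf\,d\mu=\int f\mathbf Lx\,d\mu$. Since $\mathbf L(xf)=x\mathbf Lf+f\mathbf Lx+2Xf$, the first integral in (3) vanishes. The second is treated in the same way. All moments of $\mu$ are finite, so a cutoff extends (3) to polynomials.

(b) Extend $\rho$ by zero. Then (3) says that $\operatorname{div}(\rho X)=\rho\,\mathbf Lx$ and $\operatorname{div}(\rho Y)=\rho\,\mathbf Ly$ as distributions on $\mathbb R^2$. Let $U$ be the component of $\{\Delta\neq0\}$ containing $\Omega$. On $U$ these equations express $d\rho$ as $\rho$ times a smooth form. So $\rho$ agrees almost everywhere on $U$ with a smooth function, which has no zeros by uniqueness for linear differential equations. Thus $\Omega$ is dense in $U$, and $U=\Omega$ because $\Omega$ is natural. The same two equations give the formula for $\mathbf L$ and, by (1), the inclusions (4).

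(c) Let $\phi_t$ be the local flow of $X$. For $f\in C_c^\infty(\mathbb R^2)$ and small $t$, set
$$
f_t=(f\circ\phi_t)\exp\int_0^t(\mathbf Lx)\circ\phi_s\,ds .
$$
Then $\partial_tf_t=Xf_t+f_t\mathbf Lx$, so $\int f_t\,d\mu$ is constant by (3). Hence $\phi_t$ preserves $\operatorname{supp}\mu=\overline\Omega$, and therefore its interior and its boundary. The same holds for $Y$.

(d) The set $\partial\Omega\setminus\{\Gamma=0\}$ is finite and open in $\partial\Omega$. It is empty, since a natural domain has no isolated boundary points. Near all but finitely many points of $\partial\Omega\cap\{\Gamma_i=0\}$, the curves $\Delta=0$ and $\Gamma_i=0$ coincide. By (c), $X\Gamma_i$ and $Y\Gamma_i$ vanish at these points, so they are divisible by $\Gamma_i$. ∎

By (b), a solution is determined by the triple $(\Omega,g,\rho)$.

**Proposition 2.2.** *Let $g$ satisfy the degree bounds in (1). Suppose that $g$ is positive definite on a natural domain $\Omega$ which is a component of $\{G\ne0\}$ for an invariant $G$. Let $\rho>0$ be smooth on $\Omega$ and satisfy (4), and let the polynomials form a dense subspace of $\mathcal L^2(\mu)$. Then $(\Omega,g,\rho)$ is a $(1,w)$-solution.*

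*Proof.* Define $\mathbf L$ as in Proposition 2.1(b). Then (1) holds. The flow $\phi_t$ preserves $\{G=0\}$, hence $\Omega$, and $\mathbf Lx$ is the divergence of $X$ with respect to $\mu$. So $\int f_t\,d\mu$ is constant, by the change of variables formula. Differentiating in $t$, and doing the same for $Y$, we get (3).

Apply the two identities (3) to $f\,\partial_xh$ and $f\,\partial_yh$ respectively, and add them. The result is $\int f\mathbf Lh\,d\mu=-\int g(df,dh)\,d\mu$, which is symmetric in $f$ and $h$. ∎

Note that any product of powers of invariant polynomials satisfies (4).

### 2.3. The density

**Lemma 2.3.** *Let $r>0$ be a smooth function on an interval $J$ whose moments are all finite and for which $r'/r$ is rational.*

(a) *If $J$ is unbounded, then $r'/r$ does not tend to zero at infinity.*

(b) *If $J$ is a component of $\{A>0\}$ for a polynomial $A$ of degree at most $2$, and $Ar'/r$ is affine, then $(J,A,r)$ is classical up to an affine change of variable and constant factors.*

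*Proof.* (a) Otherwise $r'/r=O(1/x)$, so $r\ge|x|^{-N}$ near infinity for some $N$.

(b) If $J$ is bounded, we may assume that $A=1-x^2$. Otherwise $\deg A\le1$ by (a), and we may assume that $A=x$ or $A=1$. It remains to integrate $r'/r$. ∎

By Fubini's theorem, the restriction of $\rho$ to almost every vertical line has finite moments. By (4), $d\log\rho$ is a rational form, namely $g^{-1}$ applied to a polynomial vector field.

**Lemma 2.4.** *Let $\Gamma_1,\dots,\Gamma_k$ be irreducible factors of $\Gamma$ along which $g^{-1}$ has a simple pole (for example, simple factors of $\Delta$). There are real numbers $p_i$ such that*
$$
\omega=d\log\Big(\rho\prod|\Gamma_i|^{1-p_i}\Big)
$$
*has no pole along $\Gamma_1,\dots,\Gamma_k$. The components of the vector field $W=g\omega$ lie in $\mathcal P_w(1)$ and $\mathcal P_w(w)$ respectively, and each $\Gamma_i$ divides $W\Gamma_i$.*

*Proof.* Near a generic real point of $\Gamma_i=0$ take analytic coordinates $(\xi,\zeta)$ with $\zeta=\Gamma_i$. Write $d\log\rho=(u\,d\xi+v\,d\zeta)/\zeta$ with $u,v$ analytic. This form is closed, so $u=\zeta(u_\zeta-v_\xi)$. Thus $u/\zeta$ is analytic, and $v_\xi=\zeta\,(u/\zeta)_\zeta$ vanishes for $\zeta=0$. We take for $p_i-1$ the constant $v(\xi,0)$.

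The bounds on $W$ follow from (4). Finally, $W\Gamma_i=\omega(g\,d\Gamma_i)$, and both components of $g\,d\Gamma_i$ are divisible by $\Gamma_i$. ∎

## 3. The case when $a$ does not depend on $y$

**Proposition 3.1.** *Up to a $(1,\infty)$-admissible change, a $(1,\infty)$-solution is either a product or of the form*
$$
\begin{gathered}
\Omega=\{x\in I,\ |y|<\sigma\},\qquad g=\big(a,\ b_1y,\ \tfrac12b_1P'-c_2(P-y^2)\big),\\
\rho=r(x)\,(\sigma+y)^{p-1}(\sigma-y)^{q-1}.
\end{gathered}\tag{5}
$$
*Here $\sigma=\sqrt P$, we have $p=q$ unless $\sigma$ is a polynomial, and the other data are given by a row of the following table, with integers $m,n\ge1$.*

| | $I$ | $a$ | $P$ | $2b_1$ | $r$ |
|---|---|---|---|---|---|
| (i) | $(-1,1)$ | $1-x^2$ | $(1-x)^m(1+x)^n$ | $n-m-(n+m)x$ | $1$ |
| (ii) | $(0,1)$ | $x(1-x)$ | $(1-x)^n$ | $-nx$ | $x^{\nu-1}$ |
| (iii) | $(0,\infty)$ | $x$ | $x^n$ | $n$ | $e^{-\lambda x}$ |

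*Proof.* **Step 1. Separation of variables.** Let $I$ be the component of $\{a>0\}\subset\mathbb R$ over which $\Omega$ lies. The trajectories of $X$ over $I$ are the graphs of the solutions of $ay'=b_1y+b_0$. They have the form
$$
y=\sigma(x)z+\tau(x),\qquad z\in\mathbb R,\qquad a\sigma'=b_1\sigma,\quad\sigma\ne0 .
$$
In the coordinates $(x,z)$ we have $\Omega=I\times J$ for an interval $J$, by Proposition 2.1(c). Since $Xz=0$, the cometric becomes $(a,0,e)$, where $e=\Delta/(a\sigma^2)$ has degree at most $2$ in $z$.

Let $\tilde\rho$ be the density in these coordinates. The function $a\,\partial_x\log\tilde\rho=\mathbf Lx-a'$ is an affine function of $x$ alone. Hence $\tilde\rho=\rho_1(x)\rho_2(z)$, and $(I,a,\rho_1)$ is classical by Lemma 2.3(b).

By (1), $\mathbf L$ preserves the functions which are affine in $y$. So $\mathbf Lz=e_z+e\rho_2'/\rho_2$ is affine in $z$, and Lemma 2.3(b) applies to $(J,e(x,\cdot),\rho_2)$ for each $x$. We normalize $x$, $z$ and $g$ so that $(I,a,\rho_1)$ and $(J,A,\rho_2)$ are as in Remark 1.2. Then $e=\psi(x)A(z)$, because $J$ determines $A$.

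**Step 2. Conditional moments.** For a polynomial $Q$, let $\mathbf EQ=\int Q\rho_2\,dz\big/\int\rho_2\,dz$ be its conditional expectation given $x$. We claim that $\mathbf EQ$ is a polynomial. We may assume that $Q$ is an eigenvector of $\mathbf L$. The orthogonal polynomials of $\rho_1$ are eigenvectors of $\mathbf L$ with distinct eigenvalues. So $Q$, and hence $\mathbf EQ$, is orthogonal to all of them but at most one. They are complete, and the claim follows.

Let $\bar z$ be the mean of $\rho_2$ and $m_k$ its central moments. Then $\mathbf Ey=\tau+\bar z\sigma$ and $\mathbf E(y-\mathbf Ey)^k=m_k\sigma^k$ are polynomials. In particular, $P=\sigma^2$ is a polynomial. If $\rho_2$ is even, then $\bar z=0$. Otherwise $m_3\ne0$, so $\sigma^3$ is a polynomial, and therefore so is $\sigma$. In both cases $\tau$ is a polynomial, and an admissible change makes $\tau=0$ and $\sigma>0$. Now
$$
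aP'=2b_1P,\qquad b=b_1y,\qquad c=b_1^2y^2/a+\psi P\,A(y/\sigma).\tag{6}
$$

**Step 3. The list.** Suppose that $P$ is constant, say $y=z$. The coefficient of $y$ in $\mathbf Ly=\psi\cdot(A\rho_2)'/\rho_2$ is constant by (1). So $\psi$ is constant, and we have a product.

Suppose that $P$ is not constant. By (6), $b_1\ne0$ and each complex root of $P$ is a root of $a$. After rescaling $y$ and $g$ and an affine change of $x$, this gives the first four columns of the table.

In each row $b_1^2/a$ is nonconstant, whereas $c_2=b_1^2/a+\psi A''/2$ is constant. Hence $A=1-z^2$ and $\psi=b_1^2/a-c_2$. This gives (5) with some smooth positive $r$.

The polynomial $P-y^2$ is invariant by (2). Thus $\rho/r$ satisfies (4), and so does $r$. In particular $b_1r'/r$ is constant. In row (i) this constant is zero, since $b_1$ has a root in $I$. Integration gives the last column. ∎

## 4. The case when $a$ depends on $y$

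### 4.1. Invariant polynomials

In this section $w=2$. The word *weight* means the weighted degree, and *degree* means the usual one. Taking $a$ as the second coordinate is an admissible change, so we start each proof with $a=y$.

**Lemma 4.1.** *Let $G$ be invariant and $XG=\ell G$. Then:*

(a) *the weight of $G$ is $2\deg_yG$, so $G$ is monic in $y$ up to a constant factor;*

(b) *the affine function $\ell(x)$ has slope $\ell'\le0$.*

*Proof.* (a) Among the monomials of $G$ of maximal weight, choose $x^iy^j$ with the largest $j$. If $i>0$, then $x^{i-1}y^{j+1}$ occurs in $yG_x$, but neither in $bG_y$ nor in $\ell G$. So $i=0$.

(b) For an integer $N\ge1$, set $h=2N\ell+\mathbf Lx$ and take $f=hG^{2N}$ in (3). This gives $\int G^{2N}(h'a+h^2)\,d\mu=0$. Since $a>0$ on $\Omega$, the constant $h'$ is not positive. Now let $N\to\infty$. ∎

We have $\Omega\subset\{y>0\}$, so $\Gamma$ is not constant. The weight of $\Delta$ is at most $6$. Hence $\deg_y\Gamma$ is $1$, $2$ or $3$.

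We call $g$ *quadratic* if its entries have degree at most $2$. If, in addition, $Y\log\rho$ has degree at most $1$, then (1) holds with $w=1$ and we have a $(1,1)$-solution. For quadratic $g$, this additional condition holds whenever $\rho$ is a product of powers of invariant polynomials.

**Lemma 4.2.** *The following holds in any admissible coordinates $(x,y)$.*

(a) *If $\Omega$ contains a vertical half-strip, then $c_2=0$.*

(b) *If $g$ is quadratic, $y$ divides $\Gamma$, and $g^{-1}$ has a simple pole along $y=0$, then we have a $(1,1)$-solution.*

*Proof.* (a) The numerator of $\partial_y\log\rho=(a\,Y\log\rho-b\,X\log\rho)/\Delta$ has $y$-degree at most $2$. If $c_2\neq0$, then $\deg_y\Delta=3$, contrary to Lemma 2.3(a).

(b) In Lemma 2.4 we have $Wy=\lambda y$ with $\lambda$ constant. So $Y\log\rho=\lambda y+(p-1)c/y$ has degree at most $1$. ∎

### 4.2. The case $\deg_y\Gamma=3$

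Set
$$
\begin{aligned}
g_1&=\big(y+8x-9x^2,\ \ 5(4y-3xy-x^2),\ \ -25(y^2-4xy+3x^3)\big),\\
g_2&=\big(4(2y-3x^2+x),\ \ 6(y-3xy+2x^2),\ \ 9(x^2+x^3+2xy-4y^2)\big).
\end{aligned}
$$
Then $\det g_1=-25\,G_0$ and $\det g_2=36\,G_1G_2$, where
$$
\begin{gathered}
G_0=y^3+(16-20x)y^2+(45x^3-40x^2)y+25x^4-27x^5,\\
G_1=8y-3x^2-6x+1,\qquad G_2=x^3-y^2 .
\end{gathered}
$$

**Proposition 4.3.** *If $\deg_y\Gamma=3$, then $\rho=\prod|\Gamma_i|^{p_i-1}$. Up to an admissible change, either we have a $(1,1)$-solution, or $g=g_1$, or $g=g_2$.*

*Proof.* The weight of $\Gamma$ is $6$, so $\Delta$ is a constant multiple of $\Gamma$. Thus $\Delta$ is squarefree and invariant, and $c_2\ne0$. Apply Lemma 2.4 to all factors of $\Gamma$. The form $\omega$ has no poles, so it is polynomial. The coefficients of $\Delta\omega=\operatorname{adj}(g)W$ have weight at most $5$. Hence $\omega=0$, which gives the formula for $\rho$.

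**Step 1. A linear relation.** If $y$ divided $\Delta$, it would be invariant. It would then divide $a$, $b$ and $c$, and $y^2$ would divide $\Delta$. Hence $\Delta(x,0)=-b_0^2\ne0$. For $y=0$, the identity $X\Delta=\ell\Delta$ reads $b_0(c_0-2b_0b_1)=-\ell b_0^2$. So $c_0=Bb_0$ with $B=2b_1-\ell$, and $a=y$ divides $c-Bb$. That is,
$$
c=\big(\kappa y+A(x)\big)a+B(x)\,b,\qquad\kappa\ne0,\quad\deg A\le2,\quad\deg B\le1.\tag{7}
$$
This says that $g$ pairs to zero with $dy^2-B\,dx\,dy-(\kappa y+A)\,dx^2$. Admissible changes preserve the form of this expression up to a constant factor. So a relation (7) holds in all admissible coordinates.

**Step 2. A plane cubic.** Near a generic $x$, the curve $\Delta=0$ has three distinct complex branches $y_i(x)$, and $a\ne0$ on them. By (2) and (7), the slope $u=y_i'$ of each branch satisfies $b=ua$ and
$$
\kappa y=u^2-Bu-A.\tag{8}
$$
Let $F(x,u)$ be the result of substituting (8) for $y$ in $b-ua$. It is a real polynomial of degree $3$ which contains $u^3$. The three slopes are roots of $F$. They are distinct, since they determine the $y_i$ by (8). Hence $F$ is squarefree and has no other roots.

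Differentiating (8) along a branch gives $(2u-B)u'=(\kappa+B')u+A'$. Therefore the curve $F=0$ is tangent to the affine vector field
$$
V=(2u-B)\,\partial_x+\big((\kappa+B')u+A'\big)\,\partial_u .
$$
Since $\deg VF\le3$, it follows that $VF$ is a constant multiple of $F$. Admissible changes act on the $(x,u)$-plane by affine maps, and they preserve $F$ and $V$ up to constant factors.

**Step 3. Diagonalization.** Let $\theta_1,\theta_2$ be the eigenvalues of the linear part of $V$. Their sum is $\kappa\neq0$. The cubic part of $F$ has a real linear factor, which is an eigenvector of the linear part. So the $\theta_i$ are real.

Thus, in suitable real affine coordinates $(s,t)$, either
$$
V=\theta_1s\,\partial_s+\theta_2t\,\partial_t ,
$$
or $V$ is a multiple of $s\partial_s+(s+t)\partial_t$ or of $s\partial_s+\partial_t$. In the last two cases the integral curves other than $s=0$ are $t=s\log s+Cs$ and $t=\log s+C$. They are not algebraic, so $F$ would be a multiple of $s^3$, which is not squarefree. Hence $V$ is diagonal.

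Since $Vx$ involves $u$, we have $\theta_1\ne\theta_2$, and both $s$ and $t$ involve $u$. All monomials $s^it^j$ of $F$ have the same value of $i\theta_1+j\theta_2$. So $F$ has exactly one cubic monomial. Exchanging $s$ and $t$ if necessary, we assume that it is $s^3$ or $s^2t$.

The function $s$ is proportional to $u-h'(x)$ for some $h$ with $\deg h\le2$. After replacing $y$ by $y-h$, it is proportional to $u$. Then $A'=0$, and a translation of $y$ makes $A=0$. We arrive at
$$
\kappa y=u(u-B),\qquad c=\kappa ya+Bb,\qquad\theta_1=\kappa+B',\quad\theta_2=-B'.\tag{9}
$$

**Case 1. $F$ does not contain $t^2$.** Then $\deg_xF\le1$. So $b_0=F(x,0)$ has degree at most $1$, and $c_0=Bb_0$ has degree at most $2$. Let $a_{20}$ be the coefficient of $x^2$ in $a$. By (9), the coefficient of $x^2y$ in $c$ is $\kappa a_{20}+B'b_1'$. This is $-\kappa$ times the coefficient of $x^2u$ in $F$, so it vanishes. Thus $g$ is quadratic, and we have a $(1,1)$-solution.

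**Case 2. $F$ contains $t^2$.** Then $\theta_1:\theta_2=(j-1):j$, where $j=3$ if the cubic monomial is $s^3$, and $j=2$ if it is $s^2t$. No further monomial can occur in $F$.

Put $k=2j-1$. Rescaling $y$ multiplies $\kappa$ and $B$ by the same factor. After this and a translation of $x$, we may assume that $\kappa=-k^2$ and $B=jkx$. We can then take
$$
s=u/k,\qquad t=2s-x,\qquad\text{so that}\quad y=jxs-s^2 .\tag{10}
$$
The change $(x,y)\mapsto(\lambda x,\lambda^2y)$ preserves (10) and multiplies $s$ and $t$ by $\lambda$. So we may assume that $F$ is proportional to $s^3-t^2$ or to $s^2t-t^2$. Using $s^2=jxs-y$, we find
$$
\begin{aligned}
s^3-t^2&=(4y-3xy-x^2)-s\,(y+8x-9x^2)&&(j=3),\\
s^2t-t^2&=(4y-3xy-x^2)-s\,(2y+4x-6x^2)&&(j=2).
\end{aligned}
$$
Now $F=b-ksa$, and $1,s$ are linearly independent over $\mathbb R[x,y]$. So we can read off $a$ and $b$ up to a common factor, and (9) gives $c$.

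For $j=3$ we obtain a multiple of $g_1$. For $j=2$ we obtain a multiple of
$$
\big(2y+4x-6x^2,\ \ 3(4y-3xy-x^2),\ \ -18(y^2-2xy+x^3)\big),
$$
which becomes $\frac12g_2$ in the coordinates $\big(1-x,\ \frac12(y-3x+2)\big)$. In both cases the factor is positive by Lemma 4.1(b), because $XG_0=(40-45x)G_0$ for $g_1$, and $XG_2=(12-36x)G_2$ for $g_2$. ∎

**Remark 4.4.** The construction in Case 2 can be reversed. The curve $F=0$ is tangent to $V$. So along its image under (10) we have $y'=u$, $b=ua$ and $c=u^2a$. This image has three branches over the $x$-axis, on which (2) holds and $\Delta$ vanishes. Hence it is the whole curve $\Delta=0$, and $\Delta$ is invariant, both for $g_1$ and for $g_2$. For $g_1$, setting $(s,t)=(v^2,v^3)$ gives the parametrization
$$
x=2v^2-v^3,\qquad y=5v^4-3v^5,\qquad dy/dx=5v^2=\tfrac52(x+v^3).\tag{11}
$$

### 4.3. The case $\deg_y\Gamma=2$

Set
$$
g_{\alpha,\beta}=(y-x^2+1)\,(1,\,0,\,\alpha y)+\beta\,(x^2-1,\ 2xy,\ 4x^2y).
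$$
Its determinant is
$$
\Delta=y\,(y-x^2+1)\big(\alpha a+4\beta(1-\beta)x^2\big).\tag{12}
$$
On the domain $\{x^2-1<y<0\}$ we have $a>0$ exactly when $\beta\le0$. By (12), $g_{\alpha,\beta}$ is positive definite there exactly when $\beta\le0$ and $\alpha<0$.

**Proposition 4.5.** *If $\deg_y\Gamma=2$, then, up to an admissible change, either we have a $(1,1)$-solution, or*
$$
\Omega=\{x^2-1<y<0\},\qquad g=g_{\alpha,\beta},\qquad\rho=(-y)^{p-1}(y-x^2+1)^{q-1}.\tag{13}
$$

*Proof.* Suppose first that $\Gamma$ is irreducible. In admissible coordinates $(x,z)$ we have $\Gamma=z^2-D(x)$ and $a=z+P(x)$, with $\deg D\le4$. Comparing the coefficients of $z^0$ and $z^1$ in $X\Gamma=\ell\Gamma$ gives $PD'=\ell D$ and $2b_0=D'$. Since $\Gamma$ divides $Y\Gamma$, setting $z=0$ shows that $D$ divides $D'^2$.

So $D$ has no simple roots. It is not a constant times a square, since $\Gamma$ is irreducible and has infinitely many real zeros. Hence $D=kx^3$ with $k>0$, after a translation and possibly a reflection of $x$. Then $3P=x\ell$, and $\ell'\le0$ by Lemma 4.1(b). So $a\to-\infty$ along the branch $z=-\sqrt{kx^3}$. This is impossible, because the whole curve lies in $\partial\Omega$, where $a\ge0$.

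Thus $\Gamma=(y-P_1)(y-P_2)$ with $\deg P_i\le2$. Set $z=y-P_1$ and $S=P_2-P_1$. In the coordinates $(x,z)$, condition (2) on the curves $z=0$ and $z=S$ gives
$$
g=\big(z+P_1,\ \ b_1z,\ \ z\,(b_1S'+c_2(z-S))\big),\qquad b_1S=P_2S'.\tag{14}
$$

**Case 1. $\deg S\le1$.** Then $g$ is quadratic. Since $\deg_y\Delta\le3$, we may number the $P_i$ so that $z$ is a simple factor of $\Delta$. By Lemma 4.2(b), we have a $(1,1)$-solution.

**Case 2. $\deg S=2$.** Let $k_i$ be the coefficient of $x^2$ in $P_i$. We have $Xz=b_1z$ and $b_1'=2k_2$, so $k_2\le0$ by Lemma 4.1(b). By symmetry $k_1\le0$, and we may assume that $k_1<k_2\le0$.

Then $a\to-\infty$ at both ends of the line $z=0$, so $\partial\Omega$ contains only a bounded arc of this line. This forces $S$ to have two distinct real roots. After an affine change of $x$ and positive rescalings of $z$ and $g$, we have (14) with $S=x^2-1$. Since $S$ divides $P_2S'$, we get $P_2=\beta S$ with $\beta\le0$, and $b_1=2\beta x$. Thus $g=g_{\alpha,\beta}$ in the coordinates $(x,z)$, with $\alpha=c_2$.

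The domain is either $\{S<z<0\}$ or $\{z>\max(0,S)\}$. In the second case $c_2=0$ by Lemma 4.2(a), and $\beta=0$ because $a=\beta S$ on the curve $z=S$. Then $c=0$, which is absurd. So $\Omega=\{S<z<0\}$, and $\alpha<0$.

By (12), $z$ and $z-S$ are simple factors of $\Delta$ unless $\beta=0$, in which case $g=(z-S)(1,0,\alpha z)$. So Lemma 2.4 always applies to both factors. It gives $W=\ell(x)\partial_x+\lambda z\partial_z$ with $\lambda(x^2-1)=2x\ell$. Hence $W=0$, and $\rho$ is as stated. ∎

### 4.4. The case $\deg_y\Gamma=1$

**Proposition 4.6.** *If $\deg_y\Gamma=1$, then, up to an admissible change, either we have a $(1,1)$-solution, or*
$$
\Omega=\{y>0\},\qquad g=\big(y+\alpha,\ -2xy,\ (4x^2+\beta)y\big),\qquad\rho=y^{p-1}e^{-x^2-y}.\tag{15}
$$

*Proof.* Write $\Gamma=z=y-P(x)$. Then $\Omega=\{z>0\}$. By (2) and Lemma 4.2(a), in the coordinates $(x,z)$ we have
$$
g=(z+P,\ b_1z,\ c_1z),\qquad\Delta=z(\delta z+Pc_1),\qquad\delta=c_1-b_1^2,
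$$
and $c_1>0$ on $\mathbb R$. If $P\ne0$, then $z$ is a simple factor of $\Delta$. If $P=0$, then $g/z$ does not depend on $z$. In both cases $g^{-1}$ has a simple pole along $z=0$.

By Lemma 4.2(b) we may assume that $\deg c_1=2$. Then $\delta\ne0$, since $c_1$ has no real root. Lemma 2.4 gives $W=\ell(x)\partial_x+\lambda z\partial_z$, whence
$$
\omega=g^{-1}W=\frac\lambda\delta\,(dz-b_1dx)+R\,\frac{c_1dx-b_1dz}{\delta z+Pc_1},\qquad R=\ell+\frac{\lambda b_1P}\delta .
$$
Here $\lambda\ne0$ by Lemma 2.3(a). Expand the equation $d\omega=0$ at $z=\infty$. The terms of order $z^0$ and $z^{-1}$ show that $\lambda/\delta$ and $Rb_1/\delta$ are constant. So $\delta$ is constant, $\deg b_1=1$, and $R$ is a polynomial, which must vanish. As $\deg\ell\le1$, it follows that $P$ is constant.

Thus $\rho=z^{p-1}e^Q$ with $dQ=\frac\lambda\delta(dz-b_1dx)$. Since $\rho$ is integrable, an affine change of $x$ and a rescaling of $z$ make $Q=-x^2-z$. Before this change we have
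$$
g=z(\partial_x+b_1\partial_z)^{\otimes2}+P\,\partial_x^{\otimes2}+\delta z\,\partial_z^{\otimes2},
$$
and $\partial_x+b_1\partial_z$ annihilates $Q$. So this vector field becomes a constant multiple of $\partial_x-2x\partial_z$, and we obtain (15). ∎

## 5. The list of solutions

### 5.1. Compact solutions

We use the following integrability test. Suppose that, near a boundary point with abscissa $x_0$, the domain lies between two graphs whose vertical distance is of order $|x-x_0|^\varepsilon$. Suppose that $\rho$ is comparable to $d_1^{\,p-1}d_2^{\,q-1}$, where $d_1,d_2$ are the vertical distances to the graphs. Integrating first in $y$, we see that $\rho$ is integrable near this point exactly when
$$
p>0,\qquad q>0,\qquad p+q>1-1/\varepsilon .\tag{16}
$$
At a transversal crossing of two smooth boundary arcs, the condition is just $p,q>0$.

**Theorem 5.1** (cf. [4, Theorems 6.1 and 6.2]). *Let $\Omega$ be bounded.*

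(a) *Up to a $(1,2)$-admissible change, a $(1,2)$-solution which is not a $(1,\infty)$-solution is a $(1,1)$-solution or one of the following.*

- (B1) *$g=g_1$, $\Omega$ is the bounded component of $\{G_0\ne0\}$, and $\rho=|G_0|^{p-1}$ with $p>\frac3{10}$.*
- (B2) *$g=g_2$, $\Omega$ is the bounded component of $\{G_1G_2\ne0\}$, and $\rho=G_1^{p-1}G_2^{q-1}$ with $p>0$, $q>\frac16$, $p+q>\frac23$.*
- (B3) *The triple (13) with $\alpha<0$, $\beta\le0$ and $p,q>0$.*

(b) *Up to a $(1,\infty)$-admissible change, a $(1,\infty)$-solution is a product of two Jacobi triples or one of the following.*

- (B4) *The triple (5), row (i), with $c_2<0$, $p,q>0$ and $p+q>\max(1-\frac2m,1-\frac2n)$. Here $p=q$ unless $m$ and $n$ are both even.*
- (B5) *The triple (5), row (ii), with $c_2\le0$, $p,q,\nu>0$ and $p+q>1-\frac2n$. Here $p=q$ unless $n$ is even.*

*All these triples are solutions. A $(1,2)$-admissible change turns (B3) into a $(1,1)$-solution exactly when $\alpha=4\beta$ or $\alpha=4\beta-4$.*

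*Proof.* By Propositions 3.1, 4.3, 4.5 and 4.6, it remains to find $\Omega$ for $g_1$ and $g_2$, and to decide when $g$ is positive definite and $\rho$ is integrable. Whenever both conditions hold, Proposition 2.2 shows that we have a solution.

*The domains in (B1) and (B2).* On the curve (11) we have
$$
a=v^2(4-3v)^2(1+v-v^2).
$$
A point of the curve where $a\ne0$ determines $s=b/(5a)$, and hence $v=(2s-x)/s$. The four zeros of $a$ are real. They give the points $(0,0)$, $(\frac{32}{27},\frac{256}{81})$, and twice the point $(1,1)$, with different slopes. So the real curve is traced by real $v$ and has a single self-crossing. Its part where $a\ge0$ is the loop $v^2\le v+1$.

For $g_2$, on the cubic $(x,y)=(v^2,v^3)$ we have
$$
G_1=(1-v)^3(1+3v),\qquad a=4v^2(1-v)(1+3v).
$$
On the parabola $G_1=0$ we have $a=(1-x)(9x-1)$. So the two curves cross transversally at $x=\frac19$ and have triple contact at $x=1$. On each of them, $a\ge0$ exactly on the arc between these two points.

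In both cases, then, $\{\Delta=0,\ a\ge0\}$ is a Jordan curve $C$, and the rest of $\{\Delta=0\}$ consists of disjoint unbounded arcs. We have $\partial\Omega\subset C$, and $a$ takes negative values outside $C$. So $\Omega$ is the inside of $C$, which is the only bounded component of $\{\Delta\ne0\}$.

Inside $C$ we have $a>0$, because $a$ is affine and nonconstant on vertical lines. The sign of $\Delta$ can be checked at one point. For $g_1$ we have $\Delta(1,y)=25(y-1)^2(2-y)>0$ for $1<y<2$. For $g_2$ we have $\Delta(x,0)>0$ for small $x>0$. So $g$ is positive definite on $\Omega$.

*The exponents in (B1) and (B2).* Apart from the transversal crossing, the singular points of $C$ are its leftmost and rightmost points. For $g_1$, the slope in (11) shows that $\varepsilon=\frac52$ and $\varepsilon=\frac32$ at these points. For $g_2$ we have $\varepsilon=\frac32$ and $\varepsilon=3$. Now (16) gives the stated inequalities.

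*Case (B3).* Positivity was settled after (12), and both corners are transversal. Up to affine maps, an admissible change replaces $y$ by $y-kx^2$. The coefficient of $x^3$ in the new entry $b$ is $2k(1-k)$, so only $k=0$ and $k=1$ can make $g$ quadratic. The cometric $g_{\alpha,\beta}$ itself is quadratic exactly when $\alpha=4\beta$. The change $y\mapsto x^2-1-y$ turns it into $-g_{-\alpha,1-\beta}$, which is quadratic exactly when $\alpha=4\beta-4$. Since $\rho$ is a product of powers of invariant polynomials, the last assertion of the theorem follows.

*Cases (B4) and (B5).* For the triple (5) we have $\Delta=(b_1^2-c_2a)(P-y^2)$. So $g$ is positive definite exactly when $c_2<b_1^2/a$ on $I$. This means $c_2<0$ in row (i), and $c_2\le0$ in rows (ii) and (iii). At a root of $P$ of multiplicity $n$, apply (16) with $\varepsilon=n/2$. In row (ii) the side $x=0$, which is invariant, adds the condition $\nu>0$. ∎

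### 5.2. Non-compact solutions

**Theorem 5.2** (cf. [4, Theorems 6.3 and 6.4]). *Let $\Omega$ be unbounded.*

(a) *Up to a $(1,\infty)$-admissible change, a $(1,\infty)$-solution is one of the following.*

- (U1) *The triple (5), row (iii), with $c_2\le0$, $p,q,\lambda>0$ and $p+q>1-\frac2n$. Here $p=q$ unless $n$ is even.*
- (U2) *A product.*

(b) *Up to a $(1,2)$-admissible change, a $(1,2)$-solution is a $(1,1)$-solution, a $(1,\infty)$-solution, or*

- (U3) *the triple (15) with $\alpha\ge0$, $\beta>0$ and $p>0$.*

*All these triples are solutions. A $(1,2)$-admissible change never turns (U3) into a $(1,\infty)$-solution, and it can turn it into a $(1,1)$-solution exactly when $\beta=4\alpha$.*

*Proof.* The lists follow from Propositions 3.1, 4.3, 4.5 and 4.6, since we have just seen that $g_1$ and $g_2$ force $\Omega$ to be bounded. The inequalities in (U1) are obtained as for (B5), with $\lambda>0$ coming from the finiteness of moments. Those in (U3) express integrability and the positivity of $a$, of $c$ and of $\Delta=y\big(\beta y+\alpha(4x^2+\beta)\big)$.

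We check the remaining hypotheses of Proposition 2.2. Condition (4) is clear for (U1) and (U2). For (U3) it follows from
$$
\mathbf Lx=-2(\alpha+p)x,\qquad\mathbf Ly=p(4x^2+\beta)-(\beta+2)y .
$$
In (U2) and (U3) the measure is a product of classical ones, so the polynomials are dense. In (U1) it is such a product in the coordinates $(x,z)$, where $z=y/\sigma$. Let $J_k$ be the Jacobi polynomials of $\rho_2$. The functions $h(x)\sigma^kJ_k(z)$ with $h\in\mathbb R[x]$ are polynomials in $x$ and $y$, because $J_k$ has the parity of $k$ when $p=q$. They span a dense subspace, since each $\sigma^{2k}\rho_1$ is a Laguerre weight.

It remains to prove the last assertion. In (U3) the entry $a$ depends on $y$ in all admissible coordinates. If $y$ is replaced by $y+kx^2$, the coefficient of $x^3$ in the new entry $b$ is $2k(1-k)$. For $k=0$ the entry $c$ has degree $3$. For $k=1$ the cometric is quadratic, and $\tilde y=y+x^2$ satisfies
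$$
\mathbf L\tilde y=p\beta+2\alpha-\beta\tilde y+(\beta-4\alpha)x^2.\tag{17}
$$
This has degree at most $1$ exactly when $\beta=4\alpha$. ∎

**Remark 5.3.** Theorem 6.3 of [4] is Theorem 5.2(b) without the case (U3). The cometrics (15) do occur in Cases 2.1 and 2.2 of its proof, where they are discarded because they can be made quadratic. Formula (17) shows that the first order part of $\mathbf L$ still has degree $2$ when $\beta\ne4\alpha$.

For $p=\frac12$, the operator (U3) is the image of
$$
\alpha\,(\partial_1^2-2x_1\partial_1)+\tfrac\beta4\,(\partial_2^2-2x_2\partial_2)+(x_1\partial_2-x_2\partial_1)^2
$$
under the map $(x_1,x_2)\mapsto(x_1,x_2^2)$. The reducible case $\beta=4\alpha$ is the rotation invariant one.

## References

1. D. Bakry, X. Bressaud, *Diffusions with polynomial eigenvectors via finite subgroups of O(3)*, arXiv:1507.01394.
2. D. Bakry, S. Orevkov, M. Zani, *Orthogonal polynomials and diffusion operators*, Ann. Fac. Sci. Toulouse Math. (6) **30** (2021), 985–1073.
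3. T. H. Koornwinder, *Two-variable analogues of the classical orthogonal polynomials*, in: Theory and Application of Special Functions, Academic Press, 1975, 435–495.
4. S. Yu. Orevkov, *Two-dimensional diffusion orthogonal polynomials ordered by a weighted degree*, arXiv:2205.04949.
5. K. Saito, *Theory of logarithmic differential forms and logarithmic vector fields*, J. Fac. Sci. Univ. Tokyo Sect. IA Math. **27** (1980), 265–291.
6. L. Soukhanov, *On the phenomena of constant curvature in the diffusion-orthogonal polynomials*, arXiv:1409.5332.
7. G. Szegő, *Orthogonal Polynomials*, 4th ed., Amer. Math. Soc., 1975.
8. Y. Xu, *Orthogonal polynomials which are eigenfunctions of a partial differential operator*, arXiv:2609.01751.
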